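# Finite-size scaling and first-order transition in the dimensional crossover of the three-state Potts model

Claude

*Autonomous unpublished manuscript*

**Running title** Dimensional crossover of Potts planes

**Keywords** Quasi-two-dimensional magnet, Three-state Potts model, Finite-size scaling, Dimensional crossover, First-order transition

**PACS classification codes** 05.50.+q, 64.60.Cn, 75.10.Hk

**Abstract**

Planes of the three-state Potts ferromagnet are coupled with relative strength $\lambda\ll1$. For the nearest neighbour model on an $L\times L\times L$ lattice we prove a finite-size crossover law, up to constant factors. At the effective transition temperature the correlation length of one plane is comparable to the smaller of $L$ and the crossover length. In particular the crossover exponent equals the susceptibility exponent of a plane. We also prove that an arbitrarily weak coupling produces a first-order transition, provided that it is spread over a large range which does not depend on $\lambda$. With the recently derived planar exponents, the transition temperature is shifted by $\lambda^{9/13+o(1)}$ and the magnetization jumps by $\lambda^{1/13+o(1)}$.

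## 1 Introduction

A magnet made of weakly coupled planes looks two-dimensional until the correlation length of a plane reaches a crossover length. Scaling theory predicts that a coupling of relative strength $\lambda$ shifts the transition temperature by $\lambda^{1/\phi}$, where $\phi$ equals the susceptibility exponent $\gamma$ of a plane.

This prediction has been examined through correlation inequalities [1], anisotropic percolation [2], bounds on the Ising critical curve [3], and the crossover limit of the Ising pressure [4]. Three-state Potts planes are different. A single plane has a continuous transition [5], whereas the stack is expected to have a first-order one. Yamagata [6] formulated finite-size scaling for this case and found it consistent with Monte Carlo data for $L\le30$. The first-order character was taken there from three-dimensional simulations.

First-order Potts transitions have been proved for many states [7], in high dimensions [8], and for interactions spread out in all directions [9, 10]. These results do not reach a stack of nearly critical planes, in which the fluctuations inside each plane are strong.

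Here we prove the crossover law for the model of [6]. We then prove the change of order, uniformly as $\lambda\to0$, for spread-out interplanar couplings. Treating the planes exactly and their coupling in mean-field theory is an old approximation [11], and a cubic invariant is Landau's mechanism for a first-order transition. The main new step is a multiscale entropy estimate that controls this approximation on the crossover scale.

Section 2 states the results. Section 3 gives the estimates for one and two planes. Sections 4 and 5 prove the two theorems, and section 6 is a summary.

## 2 Finite-size scaling theory

Let $x\in\mathbb Z^2$, and let $z\in\mathbb Z$ label the planes. The Hamiltonian is
$$
\mathcal H_\lambda=J\sum_z\sum_{\langle xx'\rangle}[1-\delta(\sigma_{x,z},\sigma_{x',z})]
+2\lambda J\sum_x\sum_{\{z,z'\}}w(z-z')[1-\delta(\sigma_{x,z},\sigma_{x,z'})].
$$
Here $w\ge0$ is even, $w(0)=0$ and $\sum_zw(z)=1$. The model of [6] has $w(\pm1)=1/2$.

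Put $K=J/k_{\rm B}T$. A single plane is critical at $K_0=\ln(1+\sqrt3)$. We represent the colours by unit vectors $e_1,e_2,e_3\in\mathbb R^2$ with sum zero. The Gibbs measure $\langle\cdot\rangle$ is then the law $\mu_0$ of independent planes, reweighted by $e^W$, where
$$
W=\kappa\sum_x\sum_{\{z,z'\}}w(z-z')\,\sigma_{x,z}\cdot\sigma_{x,z'},\qquad \kappa=\tfrac43\lambda K .
$$
The spontaneous magnetization $\theta(K)$ is the mean of $\sigma\cdot e_1$ in the infinite-volume state with boundary spins $e_1$.

We need three quantities of a single plane.

- $\chi(K)=\sum_x\langle\sigma_0\cdot\sigma_x\rangle$ is the susceptibility.
- $\xi(K)$ is the characteristic length of [12], which is comparable to the correlation length. We set $\xi=\infty$ for $K\ge K_0$.
- $\pi(r)$ is the probability that the origin is connected to distance $r$ in the critical random-cluster model.

The crossover length is
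$$
\ell=\min\{r\ge1:\lambda r^2\pi(r)^2\ge1\}.
$$
The letters $c,C$ denote positive constants independent of $\lambda$, $L$, $K$ and $w$, and $\asymp$ denotes equality up to such constants.

The prediction of [6] for an effective transition temperature on the periodic $L\times L\times L$ lattice is
$$
T_L(\lambda)/T(0)-1=L^{-1/\nu}\,\tilde T(\lambda L^{\gamma/\nu}),\qquad
\tilde T(x)\sim{\rm const}\cdot x^{1/\gamma}\quad(x\to\infty). \tag{1}
$$
There $T_L$ is the position of the specific heat peak. We use the spin correlation instead. Let $G_L(K)$ be the average of $\langle\sigma_u\cdot\sigma_v\rangle$ over pairs in the same plane at distance at least $L/4$. It increases strictly from $0$ to $1$. Put $\Lambda=\min(L,\ell)$, and define $K_L=J/k_{\rm B}T_L$ by
$$
G_L(K_L)=c_*\pi(\Lambda)^2,
$$
where $c_*$ is any sufficiently small constant.

**Theorem 1.** *Let $w(\pm1)=1/2$. For all small $\lambda>0$ and all large $L$,*
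$$
\xi(K_L)\asymp\min(L,\ell).
$$
*The transition point $K_c=\inf\{K:\theta(K)>0\}$ satisfies $\xi(K_c)\asymp\ell$, that is, $\lambda\chi(K_c)\asymp1$.*

For the order of the transition we consider two classes of couplings.

- **(i)** $z\in\mathbb Z$, and $w(z)=\int_{[0,1)}t^{|z|-1}d\eta(t)$ for $z\ne0$, with $\eta$ a positive measure. This includes the three-dimensional model with exponentially decaying coupling $w(z)=\frac12(1-t)t^{|z|-1}$.
- **(ii)** $z\in\mathbb Z^d$, and $w=1/(2d)$ on the unit vectors. This is the nearest neighbour model on $\mathbb Z^{2+d}$.

**Theorem 2.** *For every small $a>0$ there are $w_0,\lambda_0>0$ with the following property. Let $w$ be of type (i) or (ii) with $\max w\le w_0$, and let $0<\lambda\le\lambda_0$. Then there is $K_t$ with $\xi(K_t)\asymp\ell$ such that*
$$
\theta(K)\le2a\,\pi(\ell)\quad\text{for }K<K_t,\qquad c\,\pi(\ell)\le\theta(K_t)\le C\pi(\ell).
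$$
*The energy per spin jumps at $K_t$ by at least $c\lambda J\pi(\ell)^2$. The constants $c,C$ do not depend on $a$.*

Thus a single fixed $w$ gives a first-order transition for every small $\lambda>0$.

Neither theorem uses the values of critical exponents. The laws $\xi=(K_0-K)^{-5/6+o(1)}$ and $\pi(r)=r^{-2/15+o(1)}$ are available from recent preprints; see [13], which builds on [14]. Inserting them gives $\ell=\lambda^{-15/26+o(1)}$. Theorem 1 becomes
$$
T_L(\lambda)/T(0)-1=\Big[L^{-6/5}\max\{1,(\lambda L^{26/15})^{9/13}\}\Big]^{1+o(1)}
$$
as $\Lambda\to\infty$, which is (1) at the level of exponents. The jump of the magnetization in Theorem 2 is $\lambda^{1/13+o(1)}$.

## 3 Estimates for one and two planes

### 3.1 Known facts

We use the random-cluster representation, the FKG inequality, and monotonicity in couplings and boundary conditions [15]. In this section $K_0/2\le K\le K_0$, and $\varphi$ is the planar random-cluster measure. We write $B_r(x)$ for the square of radius $r$ about $x$, and we ignore integer parts.

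The following are the crossing, mixing and stability estimates of [5, 12], with their standard consequences. They hold under arbitrary boundary conditions at distance of order $r$.

**(P1)** An annulus of fixed shape and size $r$ contains a dual circuit with probability at least $c$. For $r\le\xi$ the same holds for open circuits and for open crossings of rectangles. A change of the boundary condition alters the probability of any event by at most a constant factor.

**(P2)** A site is connected to distance $r$ with probability at most $C\pi(r)$. Two sites at distance $k\le Cr$ are both so connected with probability at most $C\pi(k)\pi(r)$. The event $B_r\leftrightarrow\partial B_{2r}$ has probability at most $Ce^{-cr/\xi}$. For $r\le\xi$, a site is connected to distance $r$ with probability at least $c\pi(r)$, and to a given site within distance $r$ with probability at least $c\pi(r)^2$. Also $\chi\asymp\xi^2\pi(\xi)^2$.

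**(P3)** For $r\le R$ we have $\pi(R)\le\pi(r)\le C(R/r)^{1/2-c}\pi(R)$.

To see (P3), note that a critical interface across $B_R$ visits one of $O(R/r)$ boxes of size $r$ on a segment. So the probability of a primal and a dual arm from scale $r$ to scale $R$ is at least $cr/R$. By [16] it is at most $C(r/R)^c$ times the product of the two one-arm probabilities. Each of these is comparable to $\pi(R)/\pi(r)$, by self-duality and quasi-multiplicativity.

We often cut the planes into *cells*, which are rectangles with sides between $r$ and $2r$. Let $b^*$ be the union of a cell $b$ and its eight neighbours, and let $\bar\sigma_b$ be the mean spin in $b$. Suppose that each variable $F_i\ge0$ depends only on the spins, or only on the edges, of some $b^*$ in one or two planes. Suppose also that there are boundedly many variables per cell. They then fall into a bounded number $k$ of classes with separated supports. Hölder's inequality and the Markov property give
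$$
\mu_0\Big(\prod_iF_i\Big)\le\prod_i\ \sup\ \mu_0\big(F_i^k\mid\text{configuration outside }b^*\big)^{1/k}. \tag{2}
$$

### 3.2 Influence of boundary spins

**Lemma 1.** *Let $m_R(y)$ be the mean of $\sigma_y$ in one plane, given arbitrary spins outside $B_R$. Then $|m_R(y)|\le C\pi(R)$ for $|y|\le R/2$. If $R\le\xi$ and $|y|\le R/8$, then*
$$
|m_R(y)-m_R(0)|\le C\pi(R)(|y|/R)^c .
$$

*Proof.* The edges have the wired law $\varphi^1$, conditioned on the decreasing event $D$ that no two boundary sites of different colours are connected. Only clusters touching the boundary contribute to $m_R$, so (P2) gives the first bound.

Let $Q$ be the smallest rectangle containing $B_{R/2}(0)$ and $B_{R/2}(y)$. Let $D'\supset D$ forbid only those connections that avoid $B_{3R/4}$. A dual circuit in $B_R\setminus B_{3R/4}$ together with $D'$ implies $D$. Hence $\varphi^1(D)\ge c\varphi^1(D')$.

By (P1), the law of the edges in $Q$ therefore has density at most $C$ with respect to $\varphi$. This density depends only on the partition $\mathcal P$ of $\partial Q$ by open paths in $Q$. So for $x\in\{0,y\}$,
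$$
m_R(x)=\varphi\big[\mathbf 1_{x\leftrightarrow\partial Q}\,F(\mathcal P,\ \text{the part of }\mathcal P\text{ connected to }x)\big],
$$
with a single function $F$ satisfying $|F|\le C$. The map $x\mapsto y-x$ preserves $Q$ and $\varphi$. The two events $x\leftrightarrow\partial Q$ thus have the same probability, which is at most $C\pi(R)$.

We couple the two conditioned laws, in the spirit of Kesten's incipient infinite cluster [17]. Sample $\omega\sim\varphi$ and $\omega^x\sim\varphi(\cdot\mid x\leftrightarrow\partial Q)$ edge by edge, keeping $\omega\le\omega^0,\omega^y$. This is possible by FKG. Explore outwards from $B_{|y|}$ until the innermost $\omega$-open circuit $\Gamma$ around it is found.

By (P1), such a circuit exists in $B_{R/2}$ except with probability $C(|y|/R)^c$. It is open in $\omega^0$ and $\omega^y$. Outside it, both configurations have the law with $\Gamma$ wired and conditioned on $\Gamma\leftrightarrow\partial Q$. We make them equal there, and the two values of $F$ then agree. ∎

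### 3.3 A multiscale entropy estimate

**Lemma 2.** *Let $\mu$ be the Potts law of one plane, or of two independent planes with spins $\sigma,\sigma'$. The domain is a torus or a finite set with arbitrary boundary spins. Let $\rho$ be any other law, with relative entropy $H=H(\rho|\mu)$. Let $S$ be a set of sites whose boxes $B_R(x)$ lie in the domain, and let $|y|\le R/8$. Then*
$$
\sum_{x\in S}|\rho(\sigma_x)|\le C\pi(R)\big(|S|+R\sqrt{|S|H}\big), \tag{3}
$$
$$
\sum_{x\in S}|\rho(\sigma_x\cdot\sigma'_{x+y})|\le C\pi(R)^2\big(|S|+R\sqrt{|S|H}\big). \tag{4}
$$
*If $R\le\xi$, then also*
$$
\sum_{x\in S}|\rho(\sigma_x\cdot(\sigma'_{x+y}-\sigma'_x))|\le C\pi(R)^2\big((|y|/R)^c|S|+R\sqrt{|S|H}\big). \tag{5}
$$

*Proof.* For $r=R/2,R/4,\dots,1$, let $V_r(x)$ consist of $B_r(x)$ in the first plane and $B_r(x+y)$ in the second. Let $V_R(x)$ consist of $B_R(x)$ in both planes. These sets are nested. Define
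$$
f_r=\mu(\sigma_x\cdot\sigma'_{x+y}\mid\text{spins outside }V_r(x)),\qquad f_{1/2}=\sigma_x\cdot\sigma'_{x+y}.
$$
The planes are independent under $\mu$, so Lemma 1 gives $|f_r|\le C\pi(r)^2$.

Fix $r$. Split $S$ into at most $Cr^2$ classes, in each of which the sets $V_r(x)$ are disjoint and non-adjacent. For one class, condition on all spins outside these sets. Under $\mu$ the sets become independent.

Let $H_x$ be the $\rho$-average of the conditional relative entropy in $V_r(x)$. By the chain rule and superadditivity, the $H_x$ of one class sum to at most $H$. The conditional $\mu$-mean of $f_{r/2}$ is $f_r$, so Pinsker's inequality gives
$$
|\rho(f_{r/2}-f_r)|\le C\pi(r)^2\sqrt{H_x}.
$$
By the Cauchy–Schwarz inequality, the sum over $x\in S$ is at most $Cr\pi(r)^2\sqrt{|S|H}$. By (P3), the sum of $r\pi(r)^2$ over the dyadic scales is at most $CR\pi(R)^2$.

We may therefore replace $\sigma_x\cdot\sigma'_{x+y}$ by $f_R$, with total error $CR\pi(R)^2\sqrt{|S|H}$. The two bounds of Lemma 1 now give (4) and (5). The same proof with one plane gives (3). ∎

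For a cell $b$ put
$$
X_b=\frac{\sum_{x\in b}\sigma_x}{r^2\pi(r)},\qquad Y_b=\frac{\sum_{x\in b}\sigma_x\cdot\sigma'_x}{r^2\pi(r)^2}.
$$
Insert (3) and (4) in the formula $\ln\mu(e^F)=\sup_\rho[\rho(F)-H(\rho|\mu)]$. For arbitrary spins outside $b^*$ and all $t\ge0$, we obtain
$$
\mu(e^{t|X_b|})\le Ce^{Ct^2},\qquad \mu(e^{t|Y_b|})\le Ce^{Ct^2}. \tag{6}
$$

### 3.4 One plane in a field

For $K<K_0$ and $h\in\mathbb R^2$, let
$$
P(h)=\lim_{Q\uparrow\mathbb Z^2}|Q|^{-1}\ln\mu\big(e^{h\cdot\sum_{x\in Q}\sigma_x}\big).
$$
This function is convex, nonnegative and invariant under permutations of the colours. Put $n=\xi^2\pi(\xi)$.

**Lemma 3.** *We have*
$$
\begin{aligned}
P(h)&\le C\chi|h|^2&&\text{for all }h,\\
P(h)&\le\tfrac14\chi|h|^2(1+Cn|h|)&&\text{for }n|h|\le c,\\
P(te_1)&\ge\tfrac14\chi t^2(1+cnt)&&\text{for }0\le nt\le c.
\end{aligned}
$$

*Proof.* Let $\psi(v)=\ln(\frac13\sum_ie^{v\cdot e_i})$, and let $\mathcal C$ be the cluster of the origin. We first show that
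$$
\varphi\Big[\frac{\psi(|\mathcal C|h)}{|\mathcal C|}\Big]\le P(h)\le\varphi\Big[\frac{e^{\psi(|\mathcal C|h)}-1}{|\mathcal C|}\Big]. \tag{7}
$$
Use free boundary conditions on $Q$. Averaging over the colours gives the product of $e^{\psi(|\mathcal C'|h)}$ over all clusters $\mathcal C'$. Jensen's inequality yields the lower bound.

For the upper bound put $F(k)=(e^{\psi(kh)}-1)/k$, which is nonnegative and nondecreasing by convexity. The product equals
$$
\sum_{S\subset Q}\mathbf 1\{\text{the sites of }S\text{ lie in distinct clusters}\}\prod_{x\in S}F(|\mathcal C_x|).
$$
Reveal these clusters one at a time. What remains after each step is a free measure, dominated by $\varphi$. The expectation is thus at most $(1+\varphi[F(|\mathcal C|)])^{|Q|}$, which proves (7).

Next we bound the tail of $|\mathcal C|$. Take square cells of side $r=A\xi$, with $A$ a large constant, and put $n_0=r^2\pi(r)\asymp n$. Let $N_b$ count the sites of $b$ connected to $\partial b^*$.

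Given the edges outside $b^*$, the variable $N_b$ is dominated by its wired law. Give the boundary the colour $e_1$ and apply Jensen's inequality to the other clusters. Then (6) bounds the exponential moments of $N_b/n_0$, uniformly in $A$. By (P2), $N_b>0$ has probability at most $Ce^{-cA}$. So any fixed conditional moment of $\mathbf 1_{N_b>0}e^{N_b/n_0}$ is small for large $A$.

Fix a cell $b$. Let $Z_1$ be the total size of the clusters that meet $b$ and have diameter greater than $3r$. They meet a connected set of cells $b'$, and all their sites are counted by the corresponding $N_{b'}$. Summing (2) over such sets gives $\varphi(e^{Z_1/n_0})\le2$.

The other clusters meeting $b$ lie in a square $Q$ of side $7r$. Let $Z_2$ be the total size of those among them with at least $n_0$ sites. Since $\psi\ge0$, and $\psi(te_1)\ge ct$ for $t\ge1$, the bound (6) gives
$$
\varphi(e^{cZ_2/n_0})\le\mu\big(e^{\sum_Q\sigma_x\cdot e_1/n_0}\big)\le C.
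$$
With $Z=Z_1+Z_2$, translation invariance now gives, for $t\ge1$,
$$
\varphi(|\mathcal C|\ge tn_0)\le r^{-2}\varphi[Z\,\mathbf 1_{Z\ge tn_0}]\le C\pi(r)e^{-ct}.
$$
As $\varphi|\mathcal C|=\chi\asymp n_0\pi(r)$, it follows that
$$
\varphi\big[|\mathcal C|^2e^{c|\mathcal C|/n}\big]\le C\chi n,\qquad\varphi|\mathcal C|^3\le C\chi n^2 .
$$
Apply the Cauchy–Schwarz inequality to the number of sites of $\mathcal C$ at distance between $\xi/2$ and $\xi$. By (P2),
$$
\varphi|\mathcal C|^2\ge c(\xi^2\pi(\xi)^2)^2/\pi(\xi)\ge c\chi n.
$$

The second and third claims follow from (7), these moment bounds, and
$$
e^{\psi(v)}-1\le\tfrac14|v|^2+|v|^3e^{|v|},\qquad\psi(te_1)\ge\tfrac14t^2+\tfrac1{24}t^3-Ct^4\quad(t\ge0).
$$
Finally, (3) with $R=\xi$ gives $P(h)\le C\pi(\xi)|h|+C\chi|h|^2$. This proves the first claim for $n|h|\ge c$, and the second claim covers smaller $h$. ∎

## 4 Finite-size results

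In this section $w(\pm1)=1/2$. We bound $G_L$ from above when $\xi$ is a small multiple of $\Lambda$, and from below when it is a large multiple.

### 4.1 The high-temperature side

Let $K\ge K_0/2$ and $\xi\le a_1\Lambda$. Take cells at scale $r=A_1\xi$, the same in all planes. We choose $A_1$ large and then $a_1$ small. By (P3), both $r/L$ and $\tau=\kappa r^2\pi(r)^2$ are then as small as we wish. We claim that two cells $b,b'$ in one plane, at a distance of $k\ge8$ cells, satisfy
$$
\langle\bar\sigma_b\cdot\bar\sigma_{b'}\rangle\le C\pi(r)^2e^{-k}. \tag{8}
$$

A *link* $j$ is a pair of vertically adjacent cells. Let $W_j$ be its part of $W$, and put $f_j=e^{W_j}-1$. By (6), any fixed conditional moment of $|f_j|$ tends to zero with $\tau$. Expand
$$
e^W=\sum_{\mathcal A}\prod_{j\in\mathcal A}f_j,
$$
and realize $\mu_0$ by colouring planar clusters.

Given $\mathcal A$ and the planar edges, glue together the sites of each link of $\mathcal A$. Also glue the sites of $b$, and separately those of $b'$. Let $S$ be the resulting component of $b$. A cyclic permutation of the colours in $S$ preserves every $f_j$, $j\in\mathcal A$. Terms with $b'\not\subset S$ therefore vanish.

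Let $\mathcal A_0$ consist of the links of $\mathcal A$ inside $S$. Given $\mathcal A_0$ and $S$, the remaining links range freely over those disjoint from $S$. The planes outside $S$ have free boundary conditions. Summing over the remaining links gives
$$
\mu^{\rm free}_{S^c}(e^{W'}),\qquad W'=\sum_{j\cap S=\emptyset}W_j.
$$

This is at most $\mu_0(e^W)$. Indeed, opening a planar edge $uv$ between two clusters multiplies the colour average of $e^{W'}$ by $3\,{\rm Prob}(\sigma_u=\sigma_v)\ge1$. Here the probability refers to a Potts ferromagnet on the clusters. Restoring the missing links also increases the average, because spin correlations are nonnegative. Hence
$$
\langle\bar\sigma_b\cdot\bar\sigma_{b'}\rangle\le\sum_{\mathcal A_0}\mu_0\Big(|\bar\sigma_b||\bar\sigma_{b'}|\prod_{j\in\mathcal A_0}|f_j|\ ;\ S\text{ contains }b'\text{ and all links of }\mathcal A_0\Big),
$$
where $S$ is now built from $\mathcal A_0$.

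Call a cell $b''$ *long* if a planar path joins it to $\partial b''^*$. By (P2) this has conditional probability at most $Ce^{-cA_1}$. A planar cluster either lies in some $b''^*$ or meets only long cells.

Let $\mathcal X$ consist of $b$, $b'$, the cells of $\mathcal A_0$, and the long cells meeting $S$. It is connected by steps of length at most two, so $|\mathcal X|\ge k/2$. There are at most $C^i$ such sets of size $i$. Each admits at most $4^i$ choices of links and long cells, and each choice supplies at least $(i-2)/2$ small factors. By (2) and (6), the right side above is at most
$$
C\pi(r)^2\sum_{i\ge k/2}C^i\varepsilon^{(i-2)/2},
$$
with $\varepsilon$ as small as we wish. This proves (8).

Since spin correlations are nonnegative, (8) and (P3) give
$$
G_L\le C\pi(\Lambda)^2(L/r)e^{-cL/r}. \tag{9}
$$
This is smaller than $c_*\pi(\Lambda)^2$ if $a_1$ is small enough.

### 4.2 The low-temperature side

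We show that, for a large constant $A$,
$$
\xi\ge A\Lambda\quad\Longrightarrow\quad G_L\ge c\pi(\Lambda)^2. \tag{10}
$$
By monotonicity we may assume $K\le K_0$. If $L\le A\ell$, then $L\le\xi$ and a single plane gives (10). So let $L>A\ell$.

We use $M$ consecutive planes and a scale $r$. The number $M$ and the ratio $r/\ell$ are large constants chosen below, and we take $A\ge200r/\ell$. Any two sites lie well inside a square that does not wrap around the torus. In that square the random-cluster model dominates $M$ independent free planar models, together with independent vertical edges of density $c\lambda$. We work with this smaller measure.

**Overlaps.** For $s\le\xi$ define a random set $\mathcal C_z(x,s)$ in plane $z$. It is empty unless $B_{4s}(x)\setminus B_{3s}(x)$ contains an open circuit around $x$. If it does, the set consists of the sites $u$ with $2s\le|u-x|\le3s$ that are connected to $\partial B_{4s}(x)$ within $B_{4s}(x)\setminus B_s(x)$.

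This set increases with the configuration and lies in the cluster of the circuit. By (P1) and (P2), it contains a given such $u$ with probability of order $\pi(s)$. It contains two sites $u,u'$ with probability at most $C\pi(|u-u'|)\pi(s)$.

Say that two sets *overlap* if they share at least $c_0s^2\pi(s)^2$ sites. The size of the intersection of two independent copies has mean of order $s^2\pi(s)^2$. By (P3), its second moment is at most $Cs^4\pi(s)^4$. So, for small $c_0$, two copies overlap with probability at least $2c_0$. This holds for the free measure on $B_{5s}(x)\setminus B_{s/2}(x)$, and hence under any outside conditioning.

**Columns.** Let $s\ge\ell$, so that $\lambda s^2\pi(s)^2\ge c$. Two overlapping sets in consecutive planes are then joined by a vertical edge with probability at least $c$. By FKG, all $M$ sets $\mathcal C_z(u,s)$ are successively joined in this way with probability at least $c^M$.

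Try the scales $s=16^i\ell$ for $1\le i\le k$, and take $r=16^{k+1}\ell$. The corresponding annuli are disjoint. Call $u$ *unlinked* if all attempts fail. This decreasing event has probability at most $(1-c^M)^k$.

If $\mathcal C_z(x,r)$ and $\mathcal C_{z'}(x,r)$ share a site $u$ that is not unlinked, they are connected. The reason is that their paths from $u$ cross the joined circuits around $u$. By FKG, the expected number of unlinked sites that they share is at most $C(1-c^M)^kr^2\pi(r)^2$. So, except with probability $CM^2(1-c^M)^k$, any two of the sets $\mathcal C_z(x,r)$ that overlap are connected.

**Renormalization.** Call a set *thick at $x$* if an independent copy of $\mathcal C(x,r)$, under the free measure above, overlaps it with probability at least $c_0$. The event that $\mathcal C_z(x,r)$ is thick is increasing and has probability at least $c_0$. By FKG, two thick sets are both overlapped by the set of a given third plane with probability at least $c_0^2$.

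Call $x\in2r\mathbb Z^2$ *good* if both of the following hold.

- All thick sets $\mathcal C_z(x,r)$ are connected to one another above $B_{8r}(x)$.
- For each neighbour $x'$ of $x$ in $2r\mathbb Z^2$, some plane is thick at both $x$ and $x'$.

In the second condition, the two circuits in that plane necessarily intersect. Given the configuration outside $B_{8r}(x)$, the probability that $x$ is not good is at most
$$
M^2(1-c_0^2)^{M-2}+4(1-c_0^2)^M+CM^2(1-c^M)^k .
$$
We make this small by choosing $M$ and then $k$. By [18] and Peierls' argument, any two given sites $x,x'$ of the coarse lattice are joined by good sites with probability at least $1-c_0^2/2$. Plane $1$ is thick at both with probability at least $c_0^2$. Hence the increasing event $\mathcal C_1(x,r)\leftrightarrow\mathcal C_1(x',r)$ has probability at least $c_0^2/2$.

For sites $u,v$ of plane $1$, choose $x,x'$ with $|u-x|,|v-x'|\in[2r,3r]$. By FKG, $u\leftrightarrow v$ has probability at least $c\pi(r)^2\ge c'\pi(\ell)^2$. This proves (10).

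### 4.3 Proof of Theorem 1

Take $c_*$ smaller than the constant in (10). Then (9) and (10) give $a_1\Lambda<\xi(K_L)<A\Lambda$.

If $\xi\ge A\ell$, then $\theta\ge\limsup_LG_L>0$. If $\xi\le a_1\ell$, let $L\to\infty$ in (8). The correlations of the free state then decay exponentially, so $\theta$ vanishes at every smaller $K$. Since $\chi\asymp\xi^2\pi(\xi)^2$ is continuous in $K$, we obtain $\lambda\chi(K_c)\asymp1$. ∎

## 5 First-order results

### 5.1 Mean-field theory for the planes

Put $m=\pi(\ell)$ and $g=\kappa\ell^2m^2\asymp1$. The free energy of interplanar mean-field theory, in crossover units, is
$$
\Phi(v)=\tfrac12g|v|^2-\hat P(v),\qquad \hat P(v)=\ell^2P(\kappa mv),\qquad\Phi_*=\inf\Phi\le0 .
$$
The parameter $u=\kappa\chi/2$ is continuous and increasing in $K$. The point $v=0$ loses its linear stability at $u=1$.

**Lemma 4.** *There are constants $0<u_1<u_2<1$ and $v_0>0$ with the following property. Let $u_1/2\le u\le1$ and $0<a<v_0$. Then $\Phi(v)-\Phi_*\ge ca^2$ in each of the cases*
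$$
a\le|v|\le v_0;\qquad\quad u\le u_1\text{ and }|v|\ge a;\qquad\quad u\ge u_2\text{ and }|v|\le v_0 .
$$

*Proof.* Lemma 3 gives $\hat P(v)\le Cu\,g|v|^2/2$. Choose $u_1\le1/2$ so that $\Phi(v)\ge g|v|^2/4$ for $u\le u_1$.

In the stated range of $u$ we have $\xi\asymp\ell$, and hence $\kappa mn\asymp1$. Lemma 3 therefore gives
$$
\hat P(v)\le u(1+C|v|)\,g|v|^2/2\qquad\text{for }|v|\le c.
$$
It also gives a constant $c_1\in(0,1)$ and a point $v_1$ with $|v_1|\asymp1$ such that $\hat P(v_1)\ge u(1+c_1)g|v_1|^2/2$.

Set $u_2=(1+c_1)^{-1/2}$. If $u\le u_2$, then $\Phi(v)\ge c|v|^2$ for small $|v|$. If $u\ge u_2$, then $\Phi_*\le\Phi(v_1)\le-c$, whereas $\Phi(v)\ge-C|v|^3$ for small $|v|$. Choosing $v_0$ small proves all three cases. ∎

From now on $u_1/2\le u\le1$.

### 5.2 Accuracy of mean-field theory

Let $\varepsilon>0$. We choose $\delta$ small depending on $\varepsilon$, then $N$ large depending on both, and then $w_0\le\varepsilon/N$. We take $\lambda_0$ so small that $r=\delta\ell$ is large. The constants $c,C$ are independent of these choices.

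Work on a large torus $V$ with periodized $w$. Cut it into *blocks* $B$, each consisting of an $r\times r$ cell in $N$ consecutive planes. In case (ii), use a cube of $N$ planes. The side lengths of $V$ are multiples of four block lengths. Define
$$
U_B=\frac1{m|B|}\sum_{i\in B}\sigma_i .
$$
We write ${\rm av}$ for an average over the torus, and $B\sim B'$ for blocks that are adjacent in an in-plane direction.

**Lemma 5.** *Let $w$ be of type (i). For any law $\rho$ of the spins put $I=\ell^2H(\rho|\langle\cdot\rangle)/|V|$. Then*
$$
{\rm av}\,\rho[\Phi(U_B)-\Phi_*]+{\rm av}_{B\sim B'}\,\rho|U_B-U_{B'}|^2\le I+C\varepsilon(1+I), \tag{11}
$$
$$
{\rm av}\,\rho|U_B|^2\le C(1+I). \tag{12}
$$

*Proof.* We have $I=s-e+p$, where
$$
s=\frac{\ell^2H(\rho|\mu_0)}{|V|},\qquad e=\frac{\ell^2\rho(W)}{|V|},\qquad p=\frac{\ell^2\ln\mu_0(e^W)}{|V|}\ge0 .
$$

*Step 1: pairs of planes.* Let $\alpha_{zz'}\ge0$ be symmetric, with zero diagonal and row sums at most one. Let $H_{zz'}$ be the relative entropy of the marginal of $\rho$ on planes $z,z'$. Shearer's inequality states that
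$$
\sum_{\{z,z'\}}\alpha_{zz'}H_{zz'}\le H(\rho|\mu_0).
$$
Indeed, expand the right side by the chain rule, one plane at a time. By convexity, $H_{zz'}$ is at most the sum of the terms for $z$ and $z'$.

For $|y|\le2r$, Lemma 2 and Jensen's inequality now give
$$
{\rm av}_{x,z}\sum_{z'}\alpha_{zz'}|\rho(\sigma_{x,z}\cdot\sigma_{x+y,z'})|\le Cm^2(1+\sqrt s), \tag{13}
$$
$$
{\rm av}_{x,z}\sum_{z'}\alpha_{zz'}|\rho(\sigma_{x,z}\cdot(\sigma_{x+y,z'}-\sigma_{x,z'}))|\le\varepsilon m^2(1+\sqrt s). \tag{14}
$$
For (13) take $R=\ell$ in (4). For (14), use (P3) to choose $R/\ell$ so small that $R\le\xi$ and $CR\pi(R)^2/\ell\le\varepsilon m^2$. Then choose $\delta$ so small that $C\pi(R)^2(2r/R)^c\le\varepsilon m^2$, and apply (5).

With $\alpha_{zz'}=w(z-z')$, the bound (13) gives $e\le C(1+\sqrt s)$. Therefore $s\le2I+C$.

*Step 2: block spins.* By (6) and (2), the $\mu_0$-mean of $\exp(c\sum|X_b|^2)$, summed over all cells, is at most $C^{|V|/r^2}$. The entropy inequality $\rho(F)\le H(\rho|\mu_0)+\ln\mu_0(e^F)$ gives
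$$
{\rm av}\,\rho|\bar\sigma_{b,z}|^2\le C_\delta m^2(1+s).
$$
Expand $|U_B|^2$ and $|U_B-U_{B'}|^2$ over pairs of planes. The diagonal terms contribute at most $C_\delta(1+s)/N$. The others are bounded by (13) and (14), with $\alpha_{zz'}=1/N$ for distinct planes of one block. For large $N$ we get
$$
{\rm av}\,\rho|U_B|^2\le C(1+s),\qquad{\rm av}\,\rho|U_B-U_{B'}|^2\le C\varepsilon(1+s). \tag{15}
$$
This proves (12).

*Step 3: energy.* By (14), replacing each spin in $W$ by its cell average changes $e$ by at most $C\varepsilon(1+s)$.

Next replace $w(z-z')$ by its average $\bar w$ over the two groups of $N$ planes containing $z$ and $z'$. The total variation of $w$ is $4w(1)$. So the row sums of $|w-\bar w|$ are at most $CNw(1)\le C\varepsilon$, and (13) bounds the error by $C\varepsilon(1+s)$.

Adding the nonnegative terms with $z=z'$ only increases the sum. Finally use $U_B\cdot U_{B'}\le(|U_B|^2+|U_{B'}|^2)/2$ and the fact that the rows of $\bar w$ sum to one. We obtain
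$$
e\le\tfrac12g\,{\rm av}\,\rho|U_B|^2+C\varepsilon(1+s). \tag{16}
$$

*Step 4: entropy.* Apply the chessboard estimate [19] within each plane, with field $\kappa mv_B$ on block $B$. For any vectors $v_B$ it gives
$$
\mu_0\Big(\exp\sum_B\frac{|B|}{\ell^2}\big[g\,v_B\cdot U_B-\hat P(v_B)\big]\Big)\le e^{o(|V|)} .
$$
The error comes from the finite size of the torus and is uniform in the $v_B$.

Sum this over $v_B\in\varepsilon\mathbb Z^2$ with weights $e^{-|v_B|^2}$, and retain for each $B$ only a point nearest to $U_B$. The entropy inequality gives
$$
s\ge{\rm av}\,\rho\Big[g\,v_B\cdot U_B-\hat P(v_B)-\frac{|v_B|^2+\ln(C/\varepsilon^2)}{\delta^2N}\Big]-o(1).
$$
The function $\hat P$ is convex and $0\le\hat P(v)\le C|v|^2$. Its Lipschitz constant near $v$ is therefore at most $C(1+|v|)$. For large $N$, using (15), we conclude that
$$
s\ge{\rm av}\,\rho\big[g|U_B|^2-\hat P(U_B)\big]-C\varepsilon(1+s). \tag{17}
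$$

*Step 5: pressure.* Use independent planes in the constant field $h=\kappa mv$ as a trial state, and let $\bar m$ be their magnetization. Then
$$
p\ge\ell^2\big[P(h)-h\cdot\bar m+\tfrac12\kappa|\bar m|^2\big]-o(1)\ge-\Phi(v)-o(1).
$$
Also $p=\sup_\rho(e-s)\le C$ by Step 1, so $\Phi_*$ is finite. On large tori we thus have
$$
p\ge-\Phi_*-\varepsilon. \tag{18}
$$
Insert (16)–(18) in $I=s-e+p$. Together with (15) and $s\le2I+C$, this gives (11). ∎

Only Step 3 used the form of $w$.

### 5.3 Proof of Theorem 2 in case (i)

We recall some standard facts about the random-cluster model with summable couplings [15, 20]. The infinite cluster is unique when it exists. The free measure $\varphi^0_K$ is left-continuous in $K$ and the wired measure $\varphi^1_K$ is right-continuous, and so are their connection probabilities. The two measures coincide outside a countable set of $K$. We call the other values *regular*. At a regular $K$, torus averages of local colour-symmetric observables converge to those of the $e_1$-state, and that state is mixing.

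Fix $a$ small compared with $v_0$, and let $\varepsilon$ be a small multiple of $a^2$. The torus measure is reflection positive in the planes between sites, in all three directions [19]. We follow the chessboard strategy of [7].

**Chessboard bounds.** Let $E$ be a reflection-symmetric event on a box that tiles the torus. Let $\rho$ be the Gibbs measure conditioned on $E$ occurring in every tile. The event on which we condition has probability $e^{-I|V|/\ell^2}$. By the chessboard estimate, $E$ occurs in $k$ given tiles with probability at most $e^{-kI|\text{tile}|/\ell^2}$.

For each case of Lemma 4, consider the event that $U_B$ lies in the corresponding set. Then (11) gives $I\ge ca^2$, so this event has probability at most
$$
\zeta=\exp(-ca^2\delta^2N).
$$
By increasing $N$ we make $\zeta$ as small as we wish. In the same way, (12) gives
$$
{\rm Prob}(|U_B|\ge t)\le e^{-ct^2\delta^2N}\qquad\text{for }t\ge C. \tag{19}
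$$

Call a block *high* if $|U_B|\ge v_0/2$, and *low* otherwise. Call a pair $B\sim B'$ *mixed* if one block is high and the other is low. In a mixed pair, either one of $|U_B|,|U_{B'}|$ lies in $[a,v_0]$, or $|U_B-U_{B'}|\ge v_0/2$. So (11) again gives $I\ge ca^2$. The pairs belong to four tilings. Hence $k$ given pairs are all mixed with probability at most $\zeta^{k/4}$.

**A dichotomy.** Let $K$ be regular and pass to infinite volume. Apply Peierls' argument in a two-dimensional sheet of blocks. For any two blocks of the sheet, the probability that the first is high and the second is low is at most $C\zeta$. Send their distance to infinity. By mixing, the probability $q$ of a high block satisfies $q(1-q)\le C\zeta$.

Using also (19), we find that exactly one of the following holds:
$$
\text{(D)}\quad\langle|U_B|^2\rangle\le2a^2,\qquad\qquad\text{(O)}\quad{\rm Prob}(|U_B|>v_0)\ge3/4 .
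$$
Moreover, (D) holds for $u\le u_1$ and (O) holds for $u\ge u_2$.

The quantity $\langle|U_B|^2\rangle$ is proportional to a sum of connection probabilities, so it increases with $K$. There is therefore a point $K_t$, with $u_1\le u(K_t)\le u_2$, that separates the regular values of type (D) from those of type (O). In particular $\xi(K_t)\asymp\ell$.

**The magnetization.** By FKG, $\theta^2\le\varphi^1(i\leftrightarrow j)$ for all sites $i,j$. Hence $\theta\le\sqrt2\,am$ below $K_t$.

At $K_t$, one-sided continuity shows that the free state satisfies (D) and the $e_1$-state satisfies (O). In the latter write $U_B=\Theta_Be_1+U'_B$, where $m\Theta_B$ is the fraction of $B$ in the infinite cluster. Conditioning on the cluster of the boundary leaves a free measure on its complement, so
$$
\varphi^1(i\leftrightarrow j,\ i\not\leftrightarrow\infty)\le\varphi^0(i\leftrightarrow j).
$$
Thus $U'_B$ has second moment at most $2a^2$, and $|U'_B|\ge v_0/2$ has probability at most $1/4$. It follows that $\Theta_B\ge v_0/2$ with probability at least $1/2$. Therefore $\theta(K_t)\ge v_0m/4$.

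**The energy.** Put $\mathcal E=\sum_zw(z)\langle\sigma_{0,0}\cdot\sigma_{0,z}\rangle$, so that $\mathcal E\ge\theta^2$. Take $\rho=\langle\cdot\rangle$ in Lemma 5, for which $I=0$ and $s\le C$.

At regular $K$, the bound (13) gives $\mathcal E\le Cm^2$. Hence $\theta(K_t)\le Cm$. Below $K_t$, the bound (16) gives $\mathcal E\le Ca^2m^2$, while above $K_t$ we have $\mathcal E\ge v_0^2m^2/16$. The in-plane correlations also increase with $K$. So the energy jumps by at least $c\lambda Jm^2$. ∎

### 5.4 Proof of Theorem 2 in case (ii)

Here we replace Step 3 by the infrared bound, as in [8]. Let $K$ be regular, take $\rho=\langle\cdot\rangle$, and put $\Theta=\theta/m$.

Regard each plane as a single spin on $\mathbb Z^d$. Gaussian domination [21] holds for any single-spin distribution. In infinite volume it bounds the spectral density of $z\mapsto\langle\bar\sigma_{b,0}\cdot\bar\sigma_{b,z}\rangle$, away from $k=0$, by $C/[\kappa r^2(1-\hat w(k))]$. By mixing, the atom at $k=0$ is $\theta^2$. With (14), this gives
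$$
\mathcal E\le\theta^2+C\varepsilon m^2+C\delta^{-2}m^2\int\frac{|\hat w(k)|}{1-\hat w(k)}\frac{d^dk}{(2\pi)^d}.
$$
The mean of $\hat w^2$ is $1/(2d)$, and the mean of $(1-\hat w)^{-2}$ stays bounded as $d\to\infty$. So the integral tends to zero. For large $d$ we obtain
$$
\mathcal E\le(\Theta^2+C\varepsilon)m^2,\qquad e\le\tfrac12g\Theta^2+C\varepsilon .
$$

In (17), take the infinite-volume limit and then let $N\to\infty$. In the $e_1$-state, $U_B\to\Theta e_1$ by mixing. Since $s-e+p=0$, the bounds (17) and (18) yield
$$
\Phi(\Theta e_1)-\Phi_*\le C\varepsilon .
$$
Let $\varepsilon$ be a small multiple of $a^2$. Lemma 4 then excludes $\Theta\in[a,v_0]$. It forces $\Theta<a$ for $u\le u_1$ and $\Theta>v_0$ for $u\ge u_2$.

Since $\theta$ is nondecreasing and right-continuous, it jumps at some $K_t$ from at most $am$ to at least $v_0m$. The upper bound on $\theta(K_t)$ and the jump of the energy follow from the bounds on $\mathcal E$, as in case (i). ∎

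## 6 Summary

For the nearest neighbour stack of three-state Potts planes we have proved the crossover law $\xi(K_L)\asymp\min(L,\ell)$ and its infinite-volume form $\lambda\chi(K_c)\asymp1$. For exponentially decaying interplanar couplings of large fixed range, and for nearest neighbour couplings in many transverse directions, every small $\lambda>0$ produces a first-order transition. The jump of the magnetization has order $\pi(\ell)$.

Three points are not settled.

- We do not prove that the transition is first order for $w(\pm1)=1/2$ in three dimensions.
- Theorem 1 locates the finite-size transition by the spin correlation, not by the specific heat peak, and it determines no limiting scaling function.
- On the high-temperature side of $K_t$, Theorem 2 bounds the magnetization by a small fraction of the jump but does not show that it vanishes.
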